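# Squared Bessel bridges at every β: the vector equilibrium problem, its solution, and a uniform Brézin–Gross formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuijlaars and Román showed that averages of Toeplitz eigenvalue distributions solve the constrained vector equilibrium problem of non-intersecting squared Bessel paths running from $a>0$ to $0$. We extend this to an arbitrary endpoint $b$, with Bessel parameter proportional to the number of paths, by finding an explicit five-term symbol. We then prove that the vector energy is the large deviation rate function for every $\beta>0$, and we minimize over the constrained measures in closed form. The main tool is a non-asymptotic Brézin–Gross formula for the Bessel function of matrix argument. Its error is linear in the dimension and uniform in the argument.

## 1. Introduction and results

### The model and the equilibrium problem

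Fix $\beta>0$, $a,b,p\ge0$ and $0<t<1$. Put
$$\kappa=\frac\beta2,\quad N=\kappa n,\quad A=\frac{\sqrt a}{t},\quad B=\frac{\sqrt b}{1-t},\quad c=\frac1{t(1-t)},\quad \tau=\frac t{1-t}.$$
For $\alpha>-1$, the Bessel function ${}_0F_1$ of matrix argument is the entire function
$$F_\alpha(x_1,\dots,x_n)=\sum_\lambda\frac{C_\lambda(x)}{|\lambda|!\,\prod_{i=1}^n(\alpha+1+\kappa(n-i))_{\lambda_i}} .$$
Here $C_\lambda$ are the Jack polynomials of parameter $1/\kappa$, normalized by $\sum_{|\lambda|=k}C_\lambda=(\sum x_i)^k$. We study the empirical measure $\mu_x=\frac1n\sum\delta_{x_i}$ under the probability density on $[0,\infty)^n$ proportional to
$$F_\alpha(N^2A^2x)\,F_\alpha(N^2B^2x)\prod_{i<j}|x_i-x_j|^\beta\prod_i x_i^\alpha e^{-Ncx_i}.\tag{1}$$

This is the time-$t$ law of the $\beta$-Laguerre bridge from $(a,\dots,a)$ to $(b,\dots,b)$. For $\beta=2$ it describes $n$ non-intersecting squared Bessel paths, in the scaling of [KMW, KR]. For $\beta=1,2$ and $b=0$ it includes the real and complex non-central Wishart ensembles whose mean matrix has equal singular values.

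Write
$$U^\mu(x)=-\int\log|x-y|\,d\mu(y),\qquad G_\mu(x)=\int\frac{d\mu(y)}{x-y},\qquad I(\mu,\nu)=\int U^\mu d\nu,$$
and $I(\mu)=I(\mu,\mu)$. For $A>0$ define
$$v_A(x)=\sqrt{p^2+4A^2x}-p\log\big(p+\sqrt{p^2+4A^2x}\big),$$
$$d\sigma_A(x)=\frac{\sqrt{4A^2|x|-p^2}}{2\pi|x|}\,dx\quad\text{on }\Big(-\infty,-\frac{p^2}{4A^2}\Big].$$
Let $V(x)=cx-p\log x-v_A(x)-v_B(x)$. The vector equilibrium problem is to minimize
$$E(\mu,\nu_a,\nu_b)=I(\mu)+I(\nu_a)+I(\nu_b)-I(\mu,\nu_a)-I(\mu,\nu_b)+\int V\,d\mu.\tag{2}$$
Here $\mu$ is a probability measure on $[0,\infty)$ with finite mean and finite energy. The measures $\nu_a\le\sigma_A$ and $\nu_b\le\sigma_B$ have mass $1/2$ and integrate $\log(1+|x|)$. If $a=0$ we omit $\nu_a$ and $v_A$, and likewise if $b=0$.

### Previous results

- Kuijlaars and Román [KR], following [KMW], solved (2) for $b=0$. Their minimizer is an average of measures attached to four-term Toeplitz symbols in [DK]. Its first component is the limiting zero distribution of the average characteristic polynomial at $\beta=2$.
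- Delvaux, Kuijlaars, Román and Zhang [DKRZ] treated $a,b>0$ for $\beta=2$ and fixed $\alpha$, so $p=0$. They showed that (2) gives the limiting mean density outside the critical cases.
- Hardy and Kuijlaars [HK] proved a large deviation principle (LDP) governed by (2) for $\beta=2$, $b=0$ and fixed $\alpha$. They outlined extensions to $p>0$ and, separately, to $b>0$. Their method rests on determinantal formulas specific to $\beta=2$.
- Guionnet and Huang [GH] proved a path-space LDP for $\beta\ge1$; see also [HM]. For $b=0$ it yields an LDP for (1) whose rate is an infimum over measure-valued paths.
- Brézin and Gross [BG] derived, non-rigorously, the large-$n$ limit of $F_0$ at $\beta=2$. Novak [No] proved a full asymptotic expansion of this function for small arguments (strong coupling).

### The solution of the equilibrium problem

For $s>0$ let
$$\theta=\theta_s=\sup\Big\{\vartheta\in(0,1):\ \frac{s^2}{\vartheta^2}-\frac{p^2}{(1-\vartheta)^2}\ge4ab\Big\}.$$
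With $\ell_1=1-t+t/\zeta$ and $\ell_2=t+(1-t)\theta\zeta$, define
$$S_s(\zeta)=a\ell_1^2+\frac s\theta\,\ell_1\ell_2+b\ell_2^2,$$
$$w_s(\zeta)=b\theta\zeta+\frac{s+s/\theta}2+\frac a\zeta+\tau\Big(b+\frac s{\theta\zeta}+\frac a{\zeta^2}\Big).$$
Let $\mu^s$ be the limiting eigenvalue distribution of the Toeplitz matrices with symbol $S_s$.

**Theorem 1.** *For all $a,b,p\ge0$, the energy (2) has a unique minimizer $(\mu^*,\nu_a^*,\nu_b^*)$. Its first component is absolutely continuous, and*
$$\mu^*=\int_0^1\mu^s\,ds,\qquad \frac{d\mu^*}{dx}=\frac1{2\pi x}\sum_{\zeta:\,S_1(\zeta)=x}|\operatorname{Im}w_1(\zeta)|\quad(x>0).\tag{3}$$
*The other components are determined by*
$$G_{\nu^*}(x)=\int_0^1\frac{ds}{|\zeta S_s'(\zeta)|}\qquad(x>0),\tag{4}$$
*where $\zeta$ is the negative root of $S_s(\zeta)=x$ nearest to $0$ for $\nu_a^*$, and the one farthest from $0$ for $\nu_b^*$. If $abp>0$, the support of $\mu^*$ is the interval between the two positive critical values of $S_1$.*

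For $b=0$ we have $\theta=s/(s+p)$, and the substitution $z=s(1-t)^2\zeta$ turns $S_s$ into the symbol $A_s(z)$ of [KR]. Theorem 1 then reduces to their main theorem, with their explicit field and constraint. Their parameter $\xi$ is restored by dividing $a,p,x$ by $\xi$.

### Large deviations

Let $m\neq0$ be a finite positive measure on $[0,\infty)$ with $\int\sqrt x\,dm<\infty$. Put
$$J_m(r)=\int\frac{dm(x)}{\sqrt{x+r}},\qquad r=r(m)=\min\{r\ge0:J_m(r)\le2\},\qquad u_x=\sqrt{x+r}.$$
The Brézin–Gross functional is
$$\Psi(m)=2\int u_x\,dm(x)-\frac12\iint\log(u_x+u_y)\,dm(x)\,dm(y)-r.\tag{5}$$
Let $\mu^A$ be the image of $\mu$ under $x\mapsto A^2x$. For a probability measure $\mu$ of finite mean, set
$$\mathcal G_A(\mu)=\Psi(p\delta_0+\mu^A)-\Psi((1+p)\delta_0),$$
$$\mathcal E(\mu)=I(\mu)+\int(cx-p\log x)\,d\mu-\mathcal G_A(\mu)-\mathcal G_B(\mu).$$
Set $\mathcal E(\mu)=+\infty$ if the mean is infinite.

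**Theorem 2.** *Let $\beta>0$, and let $\alpha=\alpha_n$ satisfy $\inf\alpha_n>-1$ and $\alpha_n/N\to p$. Under (1), $\mu_x$ satisfies an LDP in the weak topology, with speed $\kappa n^2$ and good rate function $\mathcal E-\mathcal E(\mu^*)$. For $\mu$ of finite mean and finite energy,*
$$\mathcal E(\mu)-\mathcal E(\mu^*)=\min_{\nu_a,\nu_b}E(\mu,\nu_a,\nu_b)-\min E\ \ge\ \tfrac12I(\mu-\mu^*).\tag{6}$$
*In particular, $\mu_x\to\mu^*$ almost surely.*

Theorem 2 rests on the following estimate.

**Theorem 3.** *Let $\kappa>0$ and $n\ge1$. Suppose $q:=\alpha+\frac{1-\kappa}2\ge40(1+\kappa)$, and put $M=q+\kappa n$. Then for every $x\in[0,\infty)^n$,*
$$\Big|\log F_\alpha(x)-\frac1\kappa\Big[\Psi\Big(q\delta_0+\kappa\sum_i\delta_{x_i}\Big)-\Psi(M\delta_0)\Big]\Big|\le320\Big(1+\frac1\kappa\Big)M.$$

Corollary 5 below gives a version for all $\alpha>-1$.

**What is new.** To my knowledge, the following are new:

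- the solution of (2) when $a,b,p$ are all positive, and the Toeplitz representation for $b>0$;
- the identification of the rate function with the vector energy for $\beta\ne2$, including real matrices, and the LDP itself for $\beta<1$;
- the closed form in (6);
- the uniform estimate of Theorem 3, even for $\beta=2$.

### Results used from the literature

**(F1)** $C_\lambda$ is homogeneous of degree $|\lambda|$ and has nonnegative coefficients [KS].

**(F2)** For $\alpha\ge-\frac12$, $F_\alpha(z_1^2,\dots,z_n^2)$ is the Dunkl–Bessel function of type $B_n$ with multiplicities $(\alpha+\frac12,\kappa)$ and spectral parameter $(2,\dots,2)$ [R2, Prop. 4.5]. Hence $\mathcal LF_\alpha=nF_\alpha$, where
$$\mathcal L=\sum_i\big(x_i\partial_i^2+(\alpha+1)\partial_i\big)+\kappa\sum_{i\ne j}\frac{x_i\partial_i-x_j\partial_j}{x_i-x_j}.$$
By [R1], $F_\alpha(z_1^2,\dots,z_n^2)=\int e^{\langle z,\xi\rangle}d\pi(\xi)$ for a probability measure $\pi$ on $[-2,2]^n$.

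**(F3)** If two positive measures have equal mass, finite energy and finite logarithmic moment, then their difference has nonnegative energy. That energy is zero only if the measures coincide [CKL].

## 2. The functional Ψ

Put $\Phi_m(x)=2u_x-\int\log(u_x+u_y)\,dm(y)$ and $g_m=\Phi_m'$. With $J=J_m(r(m))$,
$$g_m(x)=\frac1{2u_x}\Big(2-\int\frac{dm(y)}{u_x+u_y}\Big)=\frac{2-J}{2u_x}+\frac12\int\frac{dm(y)}{u_y(u_x+u_y)}.\tag{7}$$
Thus $0\le g_m(x)\le x^{-1/2}$. Also $r\le\|m\|^2/4$, and $J=2$ whenever $r>0$.

Since $J_m$ is strictly decreasing, $r(m)$ is weakly continuous in $m$. So is $g_m(x)$ for each $x>0$. If $r>0$ is treated as a free variable in (5), then
$$\partial_r\Psi=J_m(r)-\tfrac14J_m(r)^2-1=-\big(1-\tfrac12J_m(r)\big)^2.\tag{8}$$

**Lemma 4.**

(a) *If $\|m_0\|=\|m_1\|$ and $m_\xi=(1-\xi)m_0+\xi m_1$, then*
$$\Psi(m_1)-\Psi(m_0)=\int_0^1\!\int\Phi_{m_\xi}\,d(m_1-m_0)\,d\xi.$$
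*Hence $|\Psi(m_1)-\Psi(m_0)|\le2\int|\sqrt x-\sqrt y|\,d\gamma$ for every coupling $\gamma$ of $m_0$ and $m_1$.*

(b) *If $\varepsilon\ge0$ and $\|m\|+\varepsilon\le K$, then $|\Psi(m+\varepsilon\delta_0)-\Psi(m)|\le C_K\,\varepsilon\,(1+\int\sqrt x\,dm)$.*

(c) *$\Psi(Nm^N)=N^2\Psi(m)-\frac12N^2\|m\|^2\log N$, where $m^N$ is the image of $m$ under $x\mapsto N^2x$.*

*Proof.* Along a segment of measures having an atom at $0$, $r$ is positive and differentiable. By (8), $\frac d{d\xi}\Psi(m_\xi)=\int\Phi_{m_\xi}\,d(m_1-m_0)$ there, whether or not the masses agree.

Next, $\Psi(m+\varepsilon\delta_0)\to\Psi(m)$ as $\varepsilon\downarrow0$. Indeed, $r(m+\varepsilon\delta_0)$ decreases to $r(m)$ and is at least $\varepsilon^2/4$, while $\log u_x$ is $m$-integrable because $J\le2$.

For (a), add $\varepsilon\delta_0$ to both measures and let $\varepsilon\downarrow0$. Dominated convergence applies because $\Phi(x)-\Phi(0)=\int_0^xg$ and $0\le g\le x^{-1/2}$. The same bound on $g$ gives the coupling inequality.

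For (b), the derivative in $\varepsilon$ is $\Phi_{m+\varepsilon\delta_0}(0)$. It is bounded as required, since $-1/u_y\le\log(\sqrt r+u_y)\le2\sqrt r+\sqrt y$.

Part (c) follows from $r(Nm^N)=N^2r(m)$. ∎

Let $\mathcal P_L$ be the weakly compact set of probability measures on $[0,\infty)$ with mean at most $L$. By Lemma 4, $|\mathcal G_A(\mu)|\le2A\int\sqrt x\,d\mu$, and $\mathcal G_A(\mu)$ is jointly continuous in $A\ge0$, $p\ge0$ and $\mu\in\mathcal P_L$.

## 3. Proof of Theorem 3

Brézin and Gross found (5) by solving a large-$n$ form of the differential equations for $F_\alpha$. We perturb their solution into an exact subsolution and an exact supersolution, and then apply a maximum principle. Write
$$\mathcal N[H]=e^{-H}\mathcal Le^H=\mathcal LH+\sum_ix_i(\partial_iH)^2.$$
This is convex in $H$, and $\mathcal N[\log F_\alpha]=n$.

### Step 1. Approximate solutions

Let
$$m=q\delta_0+\kappa\sum_i\delta_{x_i},\qquad \Lambda=4M^2,\qquad \eta_0=20(1+\kappa)\le q/2.$$
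For $|\eta|\le\eta_0$, consider the signed measure $m_\eta=m+\eta(\delta_0-\delta_\Lambda)$. Every nonnegative decreasing function $k$ satisfies
$$\tfrac12\int k\,dm\le\int k\,dm_\eta\le\tfrac32\int k\,dm.\tag{9}$$

By (9), $J_{m_\eta}$ has negative derivative and decreases from $\infty$ to $0$. So $J_{m_\eta}(r)=2$ has a unique solution. It is smooth in $(x,\eta)$ and satisfies $q/4\le\sqrt r\le M$.

Define $\Psi(m_\eta)$, $\Phi$ and $g$ using this $r$. Formula (7) holds with $J=2$, and (9) again gives $0\le g\le x^{-1/2}$. Put
$$H_\eta(x)=\Psi(m_\eta)/\kappa,\qquad H_\pm=H_{\pm\eta_0}.$$
Since $|\partial_\eta\Psi(m_\eta)|=|\Phi(\Lambda)-\Phi(0)|\le4M$, we have
$$|H_\pm-H_0|\le D:=80(1+1/\kappa)M.\tag{10}$$

By (8), both $\partial_r\Psi$ and $\partial_r\partial_i\Psi$ vanish where $J=2$. We may therefore hold $r$ fixed when computing the first two derivatives of $H_\eta$. With $u_i=u_{x_i}$,
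$$\partial_iH_\eta=g(x_i),\qquad\partial_i^2H_\eta=g'(x_i)+\frac\kappa{16u_i^4}.$$

Let $h(x)=xg(x)$, and write $h[x,y]$ for its divided difference. We claim that
$$xg(x)^2+\int h[x,y]\,dm_\eta(y)=1.\tag{11}$$
By (7),
$$Y(x):=u_x\int\frac{dm_\eta(y)}{u_y(x-y)}=2g(x)+G_{m_\eta}(x).\tag{12}$$
So the left side of (11) equals
$$\frac x4\big(Y^2-G_{m_\eta}^2\big)-\int\frac{h(y)}{x-y}\,dm_\eta(y).$$
This is a rational function whose only possible poles are the atoms of $m_\eta$. The left side of (11) is regular at the atoms and tends to $1$ as $x\to+\infty$. This proves (11).

Use (11) at $x=x_i$, with $h[x_i,x_i]=g(x_i)+x_ig'(x_i)$ and $\alpha+1-\kappa-q=\frac{1-\kappa}2$. We obtain
$$\mathcal N[H_\eta]-n=\sum_i\Big((1-\kappa)e_i+\frac{\kappa x_i}{16u_i^4}-\eta\gamma_i\Big),\tag{13}$$
where
$$e_i=\tfrac12g(x_i)+x_ig'(x_i)=\frac14\int\frac{1+r/(u_iu_y)}{(u_i+u_y)^2}\,dm_\eta(y),$$
$$\gamma_i=g(x_i)-h[x_i,\Lambda]=\frac\Lambda{2(u_i+u_\Lambda)}\int\frac{dm_\eta(y)}{u_y(u_i+u_y)(u_\Lambda+u_y)}.$$

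### Step 2. The sign of the error

Put
$$P_i=\int\frac{dm(y)}{(u_i+u_y)^2},\qquad \Omega_i=\frac{u_\Lambda}{u_i+u_\Lambda}\int_{[0,\Lambda]}\frac{dm(y)}{u_y(u_i+u_y)}.$$
By (9), $0\le e_i\le\frac34P_i$. The atom at $x_i$ gives $\kappa x_i/(16u_i^4)\le\frac14P_i$. So the first two terms in (13) together have absolute value less than $(1+\kappa)P_i$.

Since $\Lambda\ge\frac45u_\Lambda^2$, (9) also gives $\gamma_i\ge\Omega_i/10$.

The part of $P_i$ coming from $[0,\Lambda]$ is at most $\Omega_i$, because $u_y/(u_i+u_y)$ increases with $y$. The remaining part is at most $M/(u_i+u_\Lambda)^2$. This too is at most $\Omega_i$, because (9) and $u_\Lambda\ge2M$ give
$$\int_{[0,\Lambda]}\frac{dm}{u_y}\ge\frac43-\frac M{u_\Lambda}\ge\frac M{u_\Lambda}.$$
Hence $P_i\le2\Omega_i\le20\gamma_i$, and (13) yields
$$\mathcal N[H_+]<n<\mathcal N[H_-]\quad\text{on }[0,\infty)^n.\tag{14}$$

### Step 3. The maximum principle

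From now on $n,\kappa,\alpha$ are fixed, and constants may depend on them. Use coordinates $x_i=z_i^2$. In these coordinates, $4\mathcal L$ is the Laplacian plus a nonnegative combination of terms $\partial_e/\langle e,z\rangle$, where $e$ runs over the roots of $B_n$.

Consider a local maximum of a smooth $B_n$-invariant function. Each such term vanishes there if $\langle e,z\rangle\ne0$. If $\langle e,z\rangle=0$, it is a nonpositive second derivative. Consequently, for smooth symmetric $H$:

> If $\mathcal N[H]<n$ everywhere, the maximum of $\log F_\alpha-H$ over a ball centred at $z=0$ is attained on its boundary. If $\mathcal N[H]>n$ everywhere, the same holds for the minimum.

We also need a radial solution. The scalar function
$$R={}_0F_1\big(;\,n(\alpha+1+\kappa(n-1));\,n|z|^2\big)$$
satisfies $\mathcal LR=nR$ and $\log R=2\sqrt n\,|z|+O(\log(2+|z|))$.

Let $\Sigma_T=\{z\in[0,\infty)^n:|z|=\sqrt n\,T\}$ and $\mathbf T=(T,\dots,T)$. On $\Sigma_T$,
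$$\log R-2\sum z_i=\rho_T+\frac{|z-\mathbf T|^2}T,\qquad\rho_T=O(\log T).\tag{15}$$

### Step 4. Behaviour at infinity

On $[0,\infty)^n$ put $f=\log F_\alpha-2\sum z_i$ and $f_\pm=H_\pm-2\sum z_i$. By (7), $\partial f_\pm/\partial z_i=O(1/(1+z_i))$, so $f_\pm=O(\log(2+|z|))$. By (F2), $f$ is convex, nonpositive, and nonincreasing in each coordinate.

Apply Step 3 to $H=\frac12(H_++\log R)$, and compare the maximum with the value at $0$. This gives a point $z^T\in\Sigma_T$ with
$$f(z^T)-\frac{|z^T-\mathbf T|^2}{2T}\ge-C\log T.$$
Since $f\le0$, all coordinates of $z^T$ exceed $T/2$ for large $T$. By monotonicity, $f\ge-C\log T$ on $[0,T/2]^n$. Thus $f=O(\log(2+|z|))$. Convexity then gives $0\ge\partial f/\partial z_i\ge f(z)/z_i$.

It follows that each $\varphi\in\{f,f_+,f_-\}$ satisfies
$$|\varphi(z)-\varphi(\mathbf T)|\le C\,\frac{\log T}T\,|z-\mathbf T|\qquad(z\in\Sigma_T).\tag{16}$$
For $|z-\mathbf T|\le T/2$ this follows from the gradient bounds, and otherwise from the size bounds.

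### Step 5. Conclusion

Let $\varepsilon=T^{-1/2}$. By (14) and convexity of $\mathcal N$,
$$\mathcal N[(1-\varepsilon)H_++\varepsilon\log R]<n<\mathcal N[(1+\varepsilon)H_--\varepsilon\log R].$$
As $T\to\infty$, we have $\varepsilon\log T\to0$ and
$$\sup_{d\ge0}\frac{Cd\log T-\varepsilon d^2}T=O\Big(\frac{\log^2T}{\sqrt T}\Big)\to0.$$
So Step 3, (15) and (16) give, for each fixed $z$,
$$(f-f_+)(z)\le(f-f_+)(\mathbf T)+o(1),\qquad(f-f_-)(z)\ge(f-f_-)(\mathbf T)-o(1).$$
By (10), the values of $\log F_\alpha-H_0$ at $z$ and at $\mathbf T$ differ by at most $2D+o(1)$. Its values at $z$ and at $0$ therefore differ by at most $4D$. This is Theorem 3. ∎

**Corollary 5.** *Suppose $\alpha\ge\alpha_0>-1$ and $\alpha/N\le K$. There is a constant $C=C(\kappa,\alpha_0,K,A,p)$ such that for all $x\in[0,\infty)^n$,*
$$\Big|\frac{\log F_\alpha(N^2A^2x)}{\kappa n^2}-\mathcal G_A(\mu_x)\Big|\le C\Big(\frac1n+\Big|\frac\alpha N-p\Big|\Big)\Big(1+\int\sqrt y\,d\mu_x(y)\Big).$$

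*Proof.* Fix an integer $k=k(\kappa)$ such that Theorem 3 applies to $\alpha+k$. Put $c_i=\alpha+1+\kappa(n-i)$. Then
$$1\le\frac{(c_i+k)_l}{(c_i)_l}\le\Big(1+\frac l{c_i}\Big)^k\le\Big(1+\frac n{c_i}\Big)^ke^{kl/n},\qquad\sum_i\log\Big(1+\frac n{c_i}\Big)\le Cn.$$
By (F1),
$$F_{\alpha+k}(x)\le F_\alpha(x)\le e^{Cn}F_{\alpha+k}(e^{k/n}x).$$
Apply Theorem 3 to both bounds and rescale using Lemma 4(c). Lemma 4(a) removes the factor $e^{k/n}$, and Lemma 4(b) replaces $q/N$ by $p$. ∎

## 4. Eliminating the constrained measures

**Proposition 6.** *Let $A>0$, let $\mu$ be a probability measure on $[0,\infty)$ with finite mean, and put $m=p\delta_0+\mu^A$. Among admissible $\nu\le\sigma_A$, the functional $I(\nu)-I(\mu,\nu)$ has a unique minimizer $\nu$. It satisfies*
$$G_\nu(x)=v_A'(x)-A^2g_m(A^2x),\tag{17}$$
*and $\int(2U^\nu-U^\mu)\,d(\nu'-\nu)\ge0$ for all admissible $\nu'$. The minimum equals*
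$$\int v_A\,d\mu-\mathcal G_A(\mu)+C(A,p).$$

*Proof.* By scaling, take $A=1$.

*Construction of $\nu$.* For $k\ge0$,
$$\frac1{\sqrt{x+r}+k}=\frac1\pi\int_r^\infty\frac{\sqrt{\xi-r}}{\xi-r+k^2}\,\frac{d\xi}{x+\xi}.$$
This shows that $v_1'=1/(\sqrt{x+p^2/4}+p/2)$ equals $G_{\sigma_1}$. Together with (7), it also shows that $g_m=G_\omega$ for a positive measure $\omega$ on $(-\infty,-r]$. The density of $\omega$ at $-\xi$ is
$$\frac{\sqrt{\xi-r}}{2\pi}\Big(\frac{2-J}\xi+\int\frac{dm(y)}{u_y(\xi+y)}\Big)\le\frac{\sqrt{4\xi-4r}}{2\pi\xi}.$$
Here we used that $J<2$ only if $r=0$. Since $J\le2$ forces $4r\ge p^2$, we get $\omega\le\sigma_1$.

Put $\nu=\sigma_1-\omega$, so that (17) holds. As $x\to+\infty$, $G_\nu(x)=\frac1{2x}+O(x^{-3/2})$. Hence $\nu$ has mass $1/2$ and finite logarithmic moment, and is admissible.

*Minimality.* Integrating (17) gives
$$U^\nu=\operatorname{Re}(\Phi_m-v_1)+\text{const}.\tag{18}$$
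This extends to the negative axis by continuity. On $\operatorname{supp}\sigma_1$ we have $\operatorname{Re}v_1=-\frac p2\log(4|x|)$, so there
$$2U^\nu-U^\mu=\text{const}+4\operatorname{Re}u_x-\int\log\Big|\frac{u_y+u_x}{u_y-u_x}\Big|\,dm(y).$$
For $x\le-r$, $u_x$ is imaginary and the last two terms vanish. For $-r<x<0$, we have $0<u_x<u_y$, and their sum is at most $2u_x(2-J)=0$. On that interval $\nu=\sigma_1\ge\nu'$. This proves the variational inequality. By (F3), $\nu$ is the unique minimizer.

*The minimum value.* Call it $K(\mu)$. As a minimum of affine functions, $K$ is concave, with supergradient $-U^\nu$ at $\mu$. Along a segment $\mu_\xi$, (18) identifies this supergradient with $\int(v_1-\Phi_{m_\xi})\,d(\mu_1-\mu_0)$, which is bounded in $\xi$. Integrating over $\xi$ and using Lemma 4(a) shows that $K(\mu)-\int v_1\,d\mu+\mathcal G_1(\mu)$ does not depend on $\mu$. ∎

Proposition 6 gives $\min_{\nu_a,\nu_b}E=\mathcal E+\text{const}$. The functional $\mathcal E$ is lower semicontinuous on each $\mathcal P_L$, and $\mathcal E(\mu)\ge\frac c2\int x\,d\mu-C$. So it has compact level sets, and both $\mathcal E$ and $E$ attain their minima.

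On differences of admissible triples, the quadratic part of $E$ is at least
$$\tfrac12I(\delta\mu)+I(\delta\nu_a-\tfrac12\delta\mu)+I(\delta\nu_b-\tfrac12\delta\mu),\tag{19}$$
where terms for omitted measures are dropped. By (F3) the minimizer is unique. The first-order term of $E$ at the minimizer is nonnegative, so (19) also gives (6).

We will use one approximation property. Call $\mu$ *regular* if it has a bounded density with compact support in $(0,\infty)$.

**(∗)** *If $\mathcal E(\mu)<\infty$, there are regular $\mu_j\to\mu$ with $\limsup\mathcal E(\mu_j)\le\mathcal E(\mu)$.*

To see this, first restrict $\mu$ to $[1/j,j]$ and normalize. The values of $\mathcal E$ converge, by dominated convergence and Lemma 4. Then convolve with the uniform law on a short interval. This does not increase $I$, by convexity and translation invariance, and it changes the other terms arbitrarily little.

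## 5. Proof of Theorem 2

It remains to prove the large deviation bounds. Given Corollary 5, we follow the scheme of [BAG]. Let $Q_n$ be the unnormalized measure (1), and put
$$k(x,y)=-\log|x-y|+\tfrac12\big(V_0(x)+V_0(y)\big),\qquad V_0(x)=cx-p\log x.$$

**Upper bound.** Let $\alpha_0=\inf\alpha_n$. With respect to the finite measure $\prod x_i^{\alpha_0}e^{-x_i}dx_i$, the density of $Q_n$ is
$$F_\alpha(N^2A^2x)\,F_\alpha(N^2B^2x)\exp\Big(-\kappa\sum_{i\ne j}k_n(x_i,x_j)\Big).$$
Here $k_n$ is $k$ with $c$ and $p$ replaced by
$$\frac{Nc-1}{\kappa(n-1)}\to c,\qquad 0\le\frac{\alpha_n-\alpha_0}{\kappa(n-1)}\to p.$$

For large $n$ we have $k_n\ge\frac{3c}8(x+y)-C$. By Corollary 5,
$$Q_n(\mu_x\notin\mathcal P_L)\le e^{-\kappa n^2(cL/2-C)}.$$

For $0<\varepsilon<c$, define $k^\varepsilon$ by replacing $V_0$ in $k$ with $(c-\varepsilon)x-p\log(x+\varepsilon)-\varepsilon$, and then taking the minimum with $1/\varepsilon$. This kernel is bounded and continuous. It increases to $k$ as $\varepsilon\downarrow0$, and $k^\varepsilon\le k_n$ for large $n$. For a closed set $\mathcal C$, Corollary 5 now gives
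$$\limsup\frac{\log Q_n(\mu_x\in\mathcal C\cap\mathcal P_L)}{\kappa n^2}\le-\inf_{\mathcal C\cap\mathcal P_L}\Big(\iint k^\varepsilon\,d\mu\,d\mu-\mathcal G_A(\mu)-\mathcal G_B(\mu)\Big).$$
Let $\varepsilon\downarrow0$, using compactness and monotone convergence, and then let $L\to\infty$. We obtain the upper bound $-\inf_{\mathcal C}\mathcal E$.

**Lower bound.** Let $\mathcal O$ be open, and let $\mu\in\mathcal O$ be regular, with density at most $K$. Lebesgue measure dominates $K^{-n}\mu^{\otimes n}$.

Under $\mu^{\otimes n}$ we have $\mu_x\to\mu$ in probability. Also, the logarithm of (1), divided by $\kappa n^2$, tends to $-\mathcal E(\mu)$ in probability. This follows from Corollary 5 and the law of large numbers for U-statistics. Hence
$$\liminf\frac{\log Q_n(\mu_x\in\mathcal O)}{\kappa n^2}\ge-\mathcal E(\mu).$$
By (∗), the right side can be replaced by $-\inf_{\mathcal O}\mathcal E$.

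Applying both bounds to the whole space determines the normalizing constant, and the LDP follows. Almost sure convergence follows from uniqueness of the minimizer and the Borel–Cantelli lemma. ∎

## 6. Proof of Theorem 1

Existence and uniqueness were proved in Section 4. In Steps 1–5 we assume $abp>0$ and $0<s\le1$. Then $0<\theta<1$ and
$$(1-\theta)^2\big(s^2/\theta^2-4ab\big)=p^2.\tag{20}$$
Considering $\theta\ge\frac12$ and $\theta<\frac12$ separately gives $s/\theta\le\max(2,2\sqrt{ab+p^2})$. So the coefficients of $S_s$ are bounded uniformly in $s$.

We drop the index $s$ from $S$ and $w$. Put
$$X_0=a+s\zeta+b\theta^2\zeta^2,\qquad X_1=b+\frac s{\theta\zeta}+\frac a{\zeta^2},\qquad Z=b\theta\zeta+\frac{s+s/\theta}2+\frac a\zeta.$$
Then $w=Z+\tau X_1$. Let $\tilde w=Z+X_0/\tau$. Expanding and using (20) gives
$$Z^2-X_0X_1=\frac{p^2}4,\qquad w+\tilde w=cS,\qquad\tilde w^2-\frac{p^2}4=\frac c\tau X_0S.\tag{21}$$

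### Step 1. The branches of $S^{-1}$

Let $\lambda_\pm=\frac12\big(\frac s\theta\pm\frac p{1-\theta}\big)$. These numbers are positive, with product $ab$. With $Q_\pm=a\ell_1+\lambda_\pm\ell_2$, we have
$$aS=Q_+Q_-,\qquad\tilde w\pm\frac p2=\frac{(a+\theta\lambda_\mp\zeta)\,Q_\pm}{at}.$$

Both $Q_\pm$ tend to $-\infty$ at the two ends of $(-\infty,0)$. At the zero of $\ell_2$, both equal $a(1-t)(1-\theta)>0$. Moreover, $Q_+-Q_-$ has the sign of $\ell_2$. So $S$ has four simple negative zeros, which from left to right belong to $Q_-,Q_+,Q_-,Q_+$. At these zeros, $w=-\tilde w$ takes the values
$$-p/2,\quad p/2,\quad-p/2,\quad p/2.\tag{22}$$

The four critical points of $S$ are therefore real and simple. Three lie between consecutive zeros. From left to right, call their critical values $-r_b<0$, $x_->0$ and $-r_a<0$. The fourth gives the minimum $x_+>0$ of $S$ on $(0,\infty)$. We have $x_-<x_+$, since otherwise $S=x_+$ would have six roots counted with multiplicity.

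Let $\zeta_1(x),\dots,\zeta_4(x)$ be the roots of $S=x$, numbered increasingly at $x=0$ and continued into both half-planes. Following the roots along the real axis shows the following.

- On $(-\infty,-r_b)$, the boundary values of $\zeta_1,\zeta_2$ are non-real complex conjugates, and the two branches are interchanged across this cut.
- The same holds for $\zeta_2,\zeta_3$ on $(x_-,x_+)$, and for $\zeta_3,\zeta_4$ on $(-\infty,-r_a)$.
- Each branch is real and analytic on the part of $\mathbb R$ outside the closures of its own cuts.

For large $|x|$, two roots are large and two are small. The root $\zeta_1$ is large, hence so is its conjugate partner $\zeta_2$.

In Steps 1–5, write $w_j=w(\zeta_j(x))$ and $\tilde w_j=cx-w_j$. As $x\to+\infty$,
$$w_2\sim-w_1\sim B\sqrt x,\qquad\tilde w_3\sim-\tilde w_4\sim A\sqrt x.$$

### Step 2. The candidate measure

The function $W=w_1+w_2$ is analytic off $\Delta=[x_-,x_+]$, and $W(0)=0$ by (22). Vieta's formula gives $b\theta(\zeta_1+\zeta_2)\to-s/\theta-2b\tau$ as $x\to\infty$. Hence $W(\infty)=s$.

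Similarly, $\tilde w_3+\tilde w_4$ is bounded at infinity and vanishes at $0$. Its difference from $W$ is symmetric in the four roots, hence entire, hence zero. So $W=\tilde w_3+\tilde w_4$.

By Cauchy's formula, $W(x)=xG_{\mu_s}(x)$, where $\mu_s$ is the real measure on $\Delta$ with density $-\operatorname{Im}w_2(x+i0)/(\pi x)$. Its mass is $s$.

This density has no zero in $(x_-,x_+)$. Suppose it did. Then $S(\zeta)>0$ and $w(\zeta)$ is real for some non-real $\zeta$. By (21), $X_0(\zeta)$ is real, and hence so is $Z(\zeta)$. These two conditions give $\operatorname{Re}\zeta=-s/(2b\theta^2)$ and $|\zeta|^2=a/(b\theta)$. By (20),
$$(\operatorname{Re}\zeta)^2\ge\frac a{b\theta^2}>|\zeta|^2,$$
which is impossible.

Thus $\mu_s$ is positive with support $\Delta$, and $\mu_1$ has the density stated in (3).

### Step 3. The auxiliary measures

Let $m=p\delta_0+\mu_s$ and $u_x=\sqrt{x+r_b}$. The function $(w_2-w_1)/u_x$ is analytic off $\Delta$, has the jump of $W/u_x$ across $\Delta$, and tends to $2B$ at infinity. Hence
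$$\frac{w_2-w_1}{u_x}=2B+\int\frac{y\,d\mu_s(y)}{u_y(x-y)}.$$
At $x=0$, (22) turns this into $\int dm/u_y=2B$. In other words, $r(m^B)=B^2r_b$.

It follows that $w_2-w_1=xY_b$, where
$$Y_b(x)=u_x\int\frac{dm(y)}{u_y(x-y)}.$$
Put $g_b(x)=B^2g_{m^B}(B^2x)$. As in (12), $xY_b=2xg_b+W+p$. The same argument applies to $\tilde w_3-\tilde w_4$, with $r_a$ and $A$ in place of $r_b$ and $B$, and defines $Y_a$ and $g_a$. We obtain
$$\begin{aligned}w_1&=-xg_b-\tfrac p2,&w_2&=W+xg_b+\tfrac p2=\tfrac12(W+xY_b),\\ \tilde w_4&=-xg_a-\tfrac p2,&\tilde w_3&=W+xg_a+\tfrac p2=\tfrac12(W+xY_a).\end{aligned}\tag{23}$$

### Step 4. The variational conditions

Take $s=1$, and let $\nu_a,\nu_b$ be the minimizers that Proposition 6 associates with $\mu_1$. Put
$$\varphi=2U^{\mu_1}+V-U^{\nu_a}-U^{\nu_b}.$$
By (17) and (23), for $x>0$,
$$\varphi'(x)=c-\frac{p+2\operatorname{Re}W}x-g_a-g_b=\frac{\operatorname{Re}(w_3-w_2)}x.$$
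This vanishes on $\Delta$, where $w_2$ and $w_3$ are conjugate.

Off $\Delta$, (23) gives $\varphi'=c-G_{\mu_1}-\frac12(Y_a+Y_b)$. For $y,r\ge0$, both $1/(x-y)$ and $\sqrt{x+r}/(x-y)$ have negative derivative at every $x>0$ with $x\ne y$. So $\varphi'$ is increasing on $(0,x_-)$ and on $(x_+,\infty)$. It also vanishes at $x_\pm$.

Therefore $\varphi$ is constant on $\Delta$ and larger elsewhere on $(0,\infty)$. Together with the variational inequality of Proposition 6 and the positivity of (19), this shows that $(\mu_1,\nu_a,\nu_b)$ minimizes $E$.

### Step 5. The averaging formulas

Define $\{f,g\}=\zeta(\partial_sf\,\partial_\zeta g-\partial_\zeta f\,\partial_sg)$. Let $y=(s+s/\theta)/2$, and let a dot denote $d/ds$. Differentiating (20) gives $\dot\theta\,(s^2/\theta^3-4ab)=(1-\theta)s/\theta^2$. Hence
$$\{Z,X_0\}=(bs\dot\theta+2b\theta^2\dot y-b\theta)\zeta^2+(s\dot y+2ab\theta\dot\theta)\zeta+a=X_0.$$
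Since $Z^2-X_0X_1$ is constant, it follows that $\{Z,X_1\}=-X_1$ and $\{X_1,X_0\}=2Z$. Thus $\{w,\tilde w\}=cS$, which means $\{w,S\}=S$. At fixed $x$, this says
$$\frac{\partial w_j}{\partial s}=\frac x{\zeta_jS'(\zeta_j)}.\tag{24}$$

As $s\to0$, we have $m\to p\delta_0$, so $g_a\to v_A'$ and $g_b\to v_B'$. Integrate (24) over $s\in(0,1)$ for $j=4$ and $j=1$, and use (23) and (17). This gives (4).

Since $S$ has only negative zeros, its bi-infinite Toeplitz matrix is a product of a shift and nonnegative bidiagonal matrices. Its finite sections are therefore totally nonnegative, with eigenvalues in $[0,S(1)]$. The normalized trace of their $k$-th power converges to the constant term of $S^k$. So $\mu^s$ exists and has these moments.

For large $x$, the residue theorem and (24) give
$$G_{\mu^s}(x)=\frac1{2\pi i}\oint_{|\zeta|=1}\frac{d\zeta}{\zeta(x-S(\zeta))}=\sum_{j=1,2}\frac1{\zeta_jS'(\zeta_j)}=\partial_sG_{\mu_s}(x).$$
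Since $\mu_s\to0$ as $s\to0$, we conclude that $\mu_1=\int_0^1\mu^s\,ds$.

### Step 6. The case $abp=0$

Approximate $(a,b,p)$ by positive triples, with functionals $\mathcal E_j$ and minimizers $\mu_j^*$. The number $\theta_s$ is continuous in the parameters, and total nonnegativity passes to the limit. The measures $\mu_j^*$ have uniformly bounded supports, and their moments converge to those of $\mu:=\int_0^1\mu^sds$.

For every regular $\mu'$, lower semicontinuity and Lemma 4 give
$$\mathcal E(\mu)\le\liminf\mathcal E_j(\mu_j^*)\le\lim\mathcal E_j(\mu')=\mathcal E(\mu').$$
By (∗), $\mu=\mu^*$.

The coefficients of $\zeta$ and $\zeta^{-1}$ in $S_1$ stay positive in the limit. So at most one root of $S_1=x$ tends to $0$, at most one tends to $\infty$, and such roots are real. The density in (3) is therefore jointly continuous in $x>0$ and $(a,b,p)$, and the formula passes to the limit. There is no atom at $0$, because $\mu^*$ has finite energy.

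Finally, for $j=1,4$ and $x>0$, taking the logarithmic derivative of the factorization of $S$ gives $|\zeta_jS'(\zeta_j)|\ge2x$. The root $\zeta_4$ depends continuously on the parameters while $a>0$, and so does $\zeta_1$ while $b>0$. Hence the right side of (4) converges, by dominated convergence. The left side converges by (17) and the weak continuity of $g_m$. This proves (4) in all cases. ∎
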